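\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Ah}{\widehat A}
\newcommand{\s}{\mathfrak s}

\title[The Berge Conjecture in $S^2\times S^1$]{Two infinite families of homology classes satisfy the Berge Conjecture in $S^2\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot in $S^2\times S^1$ with a lens space surgery. Li, Moriah and Pinsky proved that $K$ is doubly primitive if it has tunnel number one. We remove that hypothesis for two infinite families of surgeries, specified by the lens space and the homology class of the dual knot. They are the sporadic classes of Baker, Buck and Lecuona, and a two-parameter family of classes of Berge--Gabai type III.
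\end{abstract}

\maketitle

\section*{Introduction}

A basic problem about Dehn surgery is to find all knots in a given $3$-manifold $M$ that have a lens space surgery. The main source of examples is due to Berge \cite{Be}. Call $K\subset M$ \emph{doubly primitive} if it lies on a genus two Heegaard surface and, on each side, crosses some meridian disk exactly once. Surgery along the surface slope then gives a lens space. The converse is expected in $S^3$, and also in $S^2\times S^1$, see \cite{Gr,BBL}.

\begin{conj}[The Berge Conjecture]\label{con:Berge}
If a longitudinal surgery on a knot in $S^3$ or $S^2\times S^1$ yields a lens space, then the knot is doubly primitive.
\end{conj}

Li, Moriah and Pinsky \cite{LMP} proved this for knots of tunnel number one. Much less is known for hyperbolic knots when nothing is assumed about tunnels. The conjecture was recently verified in $S^3$ for genus at most five \cite{SS}, and in $S^2\times S^1$ for winding number at most five \cite{FP}.

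The homological part of the problem is solved. Let $K\subset S^2\times S^1$ have winding number $m\ge2$ and a longitudinal surgery giving a lens space $L$, with dual knot $K^*\subset L$. Then $L=L(m^2,q)$ and $[K^*]=\pm\kappa mc$, where $c$ and $qc$ are the classes of the cores of the two Heegaard solid tori. Baker, Buck and Lecuona \cite{BBL} realized a list of triples $(m,q,\kappa)$ by doubly primitive knots, in families named \textsc{bgi}--\textsc{bgv}, \textsc{gofk} and \textsc{spor}. Following work of Cebanu \cite{Ce}, Greene, Liang and Luecke \cite{GLL} proved that no other triple occurs. So Conjecture~\ref{con:Berge} for $S^2\times S^1$ is a separate uniqueness statement for each triple on the list. We prove infinitely many of these statements.

\begin{thm}\label{thm:main}
Let $K$ be any knot in $S^2\times S^1$ with a longitudinal surgery yielding $\pm L(m^2,q)$, and let $[K^*]=\pm\kappa mc$. Suppose that, for some odd $d\ge3$, either
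\begin{enumerate}
\item $m=ad+1$ with $a\ge2$, \ $q=d(m-1)$ and $\kappa=d$, or
\item $m=2d\pm1$, \ $q=2d^2$ and $\kappa=2$.
\end{enumerate}
Then $K$ is doubly primitive, with the surgery slope as its surface slope, and $K^*$ is the simple knot in its homology class.
\end{thm}

Case (2) is the whole family \textsc{spor} for $m\ge5$. Case (1) is one half of the family \textsc{bgiii}; the other half has $m=ad-1$. For these surgeries, tunnel number one is now a conclusion rather than a hypothesis.

We do not prove all of Conjecture~\ref{con:Berge}. We say nothing about $S^3$ or about the remaining triples. For $m=ad-1$ our argument stops at Lemma~\ref{lem:classes}: the spheres that it needs to be holomorphic do not all meet positively.

\medskip
\noindent{\bf The main idea of the proof and outline of the paper:}

\smallskip
\noindent{\bf Main idea:} The knot $K$ is a closed spherical braid, and its monodromy has exactly two fixed points. They trace out curves $x$ and $y$. We study $y$ in three steps.
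\begin{enumerate}
\item A surgery on $y$ turns $K$ into an algebraic knot in $S^3$. Holomorphic curves give a ribbon concordance from that knot to $K$, and the second curve $x$ forces the two ends to be the same.
\item The curve $y$ is a torus knot in $L$. This follows by comparing two L-space fillings of its exterior.
\item A Heegaard torus through $y$ meets $K^*$ twice, and cuts it into trivial arcs.
\end{enumerate}
Step (1) has a counterpart in $S^3$, where Deruelle, Miyazaki and Motegi \cite{DMM} relate the known Berge knots to torus knots and cables by twisting.

\smallskip
\noindent{\bf Outline:} Section~\ref{sec:prelim} finds $x$ and $y$ and proves two rigidity lemmas. Section~\ref{sec:curves} carries out steps (1) and (2). Section~\ref{sec:proof} carries out step (3).

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is as in Theorem~\ref{thm:main} and $X$ is its exterior. We write $\lambda$ for the meridian of $K$, $\mu$ for the slope with $X(\mu)=L$, and $\NN(\cdot)$ for a regular neighborhood. A knot in a rational homology sphere $M$ is \emph{Floer simple} if its knot Floer homology has rank $|H_1(M)|$.

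By \cite{Ce,NV} and \cite[\S7]{RR}, the knot $K$ is a closed $m$-braid transverse to the spheres $S^2\times\{\theta\}$, every filling of $X$ other than $X(\lambda)$ is an L-space, and $K^*$ is Floer simple. If $K$ is not hyperbolic, then it is a torus knot or a cable of one and the surgery is doubly primitive \cite{BBL}. So we assume that the monodromy $\varphi$ of the braid is pseudo-Anosov.

Intersection with a sphere gives $\theta\colon H_1(X)\to\Z$, with $\theta(\mu)=m$. It descends to the \emph{degree} $H_1(L)\to\Z/m$, which is $\pm m$ times the linking number with $K^*$. The two cores have linking number $\pm1/m^2$, so $qc$ has degree $\pm\kappa$.

We use two facts from Rasmussen and Rasmussen \cite[\S\S1--3]{RR}.
\begin{itemize}
\item[(F1)] If a manifold with torus boundary has two L-space fillings, then every coefficient of its Turaev torsion $\tau$ is $0$ or $1$. If moreover its boundary is incompressible, then the Thurston norm of a generating class is $\deg\Delta-1$, where $\Delta$ is the Alexander polynomial.
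\item[(F2)] If a knot $k$ in an L-space has an integral L-space surgery, then its knot Floer complex in each spin$^c$ structure $\s$ is a staircase. That is, $\HFK(k,\s)$ has generators of alternating parity in Alexander gradings $a_0>\dots>a_{2r}$, and consecutive generators are joined alternately by the two differentials. The Euler characteristic of $\HFK(k)$ is $(1-[\text{meridian}])\,\tau$.
\end{itemize}

\subsection{The two fixed points}

The fixed points of such braids are the subject of \cite{FP}. We include a proof of the count that we need, and claim no novelty for it.

\begin{lemma}\label{lem:fixed}
The map $\varphi$ has exactly two fixed points, each of index $1$.
\end{lemma}

\begin{proof}
Take the mapping torus of the rotation through $2\pi/m$ of a disk with $m$ holes. This is a cable space. Glue it to $X$ so that the fibrations match and its Seifert fiber is $\mu$, and call the result $X'$. Filling $X'$ along the Seifert fiber gives a sum of two lens spaces. Some slope $\mu'$ meets both this fiber and the boundary of a page once. Then $X'(\mu')$ is a filling of $X$ with $b_1=0$, hence an L-space. Its core $K'$ is a null-homologous fibered knot, and (F1) and (F2) apply to it.

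The Lefschetz number of $\varphi$ is $2$, and the center of the rotation adds $1$. So $\tau(X')$ specializes to the zeta function $1+3t+\cdots$. By (F1) it has one term of degree zero and three of degree one. By (F2), $\HFK(K')$ has rank at most $4$ in its next-to-top Alexander grading.

If this rank is $r$, then the monodromy of a fibered knot is freely isotopic to a map with at most $r-1$ fixed points \cite{Ni,GS}. The center of the rotation and the fixed points of $\varphi$ lie in distinct essential Nielsen classes. So $\varphi$ has at most two fixed points. Their indices are at most $1$ and add up to $2$.
\end{proof}

Let $x$ and $y$ be the two corresponding closed orbits. The exterior $Y$ of $K\cup y$ is hyperbolic, since its monodromy is again pseudo-Anosov.

\begin{lemma}\label{lem:axis}
Any integral surgery on $y$ gives $S^3$, and turns $K$ into a closed braid with axis $x$.
\end{lemma}

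\begin{proof}
The exterior of $x\cup y$ is $T^2\times I$. So the surgery gives $S^3$, with $x$ unknotted. Blow up the two fixed points. Their prongs are rotated, by Lemma~\ref{lem:fixed}, so $\varphi$ becomes a transitive homeomorphism of a closed annulus with no fixed point.

The surgery slope determines a lift of this map. By Franks's form of the Poincar\'e--Birkhoff theorem \cite{Fra}, the rotation interval of the lift does not contain $0$. Thus linking number with $x$ in $S^3$ has the same strict sign on all invariant measures of the suspension flow. By \cite{Fri}, this class is dual to a fibration of the exterior of $K\cup x\cup y$. The fibers meet $\partial\NN(K)$ in meridians and $\partial\NN(y)$ in the surgery slope. So the fibration extends over the solid torus $S^3\ssm\NN(x)$, with $K$ transverse to it.
\end{proof}

\subsection{Two rigidity lemmas}

The first lemma is Gordon's argument for ribbon concordances \cite{Go1}, applied to a braid together with its axis.

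\begin{lemma}\label{lem:Gordon}
Let $J_0$ and $J_1$ be two-component links in $S^3$, each consisting of a closed $j$-braid and its axis, with $j\ge2$. If there is a concordance from $J_0$ to $J_1$ with only births and saddles, then $J_0$ and $J_1$ are equivalent.
\end{lemma}

\begin{proof}
Let $X_i$ be the link exteriors and $N$ the exterior of the concordance. Then $N$ is a homology cobordism built from $X_0$ with equally many $1$- and $2$-handles. As in \cite[Lemma 3.1]{Go1}, $\pi_1X_0\to\pi_1N$ is injective and $\pi_1X_1\to\pi_1N$ is surjective.

Pass to the infinite cyclic covers given by linking number with the axis. Each $\widetilde X_i$ is homotopy equivalent to a wedge of $j$ circles. The relative chain complex of $(\widetilde N,\widetilde X_0)$ is a square matrix over $\Q[t^{\pm1}]$ which is invertible at $t=1$. So $H_2(\widetilde N,\widetilde X_0;\Q)=0$, whence $H_2(\widetilde N;\Q)=0$ and $b_1(\widetilde N)\ge j$. The surjection $\pi_1\widetilde X_1\to\pi_1\widetilde N$ is therefore an isomorphism on rational first homology. It is injective by Stallings's theorem, because free groups are residually torsion-free nilpotent.

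So $\pi_1X_1=\pi_1N$, and $\pi_1X_0$ injects into $\pi_1X_1$, preserving meridians and longitudes. By Waldhausen's theorem the injection is induced by a covering map, which has degree one.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $L_1,L_2$ be lens spaces of coprime orders $p_1,p_2\ge2$. Let $k_0\subset L_1\#L_2$ be a connected sum of cores, and let $k$ be a homologous knot. Suppose that integral surgeries on $k$ and $k_0$, with the same rational framing, both give the oriented lens space $L$. Then $k$ is a connected sum of cores.
\end{lemma}

\begin{proof}
Put $p=p_1p_2$. Both exteriors have first homology $\Z$. By Walker's formula \cite{Wa}, a surgery changes the Casson--Walker invariant by a term depending only on the slopes, plus a nonzero multiple of $\Delta''(1)$, where $\Delta$ is symmetrized. So $\Delta''(1)$ is the same for the two knots. The Euler characteristic of $\HFK$ is $\Delta(t)(t^p-1)/(t-1)$. Hence the signed sum of the squares of the Alexander gradings is also the same for the two knots.

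Use the notation of (F2) for $k$. The two Maslov gradings of a generator differ by twice its Alexander grading, and the two ends of the staircase generate the homologies of the two differentials. Following the staircase from end to end gives
\[
\sum(-1)^ia_i=\tfrac12\bigl(d(\s)-d(\s+[k])\bigr),
\]
where $d$ is the correction term; compare \cite{NW}. The right side is the Alexander grading of the single generator of $\HFK(k_0,\s)$. Also
\[
\sum(-1)^ia_i^2-\Bigl(\sum(-1)^ia_i\Bigr)^2=2\sum_{1\le i\le l\le r}(a_{2i-2}-a_{2i-1})(a_{2l-1}-a_{2l}),
\]
which is positive unless $r=0$. Summing over $\s$ shows that $r=0$ for every $\s$. So $\HFK(k)\cong\HFK(k_0)$.

Suppose that a knot generates a first homology group of order $n$ and has genus $g$. Then its Alexander gradings span an interval of length $1+(2g-1)/n$, see \cite{NW}. This length is additive under connected sum, so for $k$ it is $2-1/p_1-1/p_2$. In particular $2g-1<p$.

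The exterior of $k$ is irreducible, since it is the exterior of a homologically nontrivial knot in $L$, and it is not a solid torus. In this situation Matignon and Sayari \cite{MS} show that, if a reducing slope has distance greater than $2g-1$ from the longitude, then some reducing sphere meets the core of the filling twice. So $k=k_1\#k_2$ with $k_i\subset L_i$. Additivity now forces both $k_i$ to have genus zero, so they are cores.
\end{proof}

\section{The ruled surface and the curves $x$ and $y$}\label{sec:curves}

\subsection{The lattices}

Write $d=2s+1$, and let $b^{[k]}$ denote $k$ copies of $b$. Each case of Theorem~\ref{thm:main} corresponds to a row of the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
m&\sigma=(\sigma_1,\dots,\sigma_n)&I&(p_1,p_2)\\ \hline
ad+1&((2a)^{[s]},a,a,1^{[a]})&\{1,\dots,s,s+2,s+3\}&(a,\,2ad+1)\\
2d-1&(d,s,s,1^{[s]})&\{1,2,3\}&(d,\,3s+1)\\
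2d+1&(d,s+1,s,1^{[s]})&\{1,2,3,n\}&(d,\,3s+2)
\end{array}
\]
In each row $\sum_{i\in I}\sigma_i=m$ and $\sum\sigma_i^2=p_1p_2$. Put $p=p_1p_2$.

Take orthogonal vectors $F,e_1,\dots,e_n$ with $F^2=0$ and $e_i^2=-1$. Put
\[
R_0=F-\sum_{i\in I}e_i,\qquad R_i=e_i-e_{i+1}-\dots-e_{i'}\quad(1\le i<n),
\]
where $i'$ is determined by $\sigma_i=\sigma_{i+1}+\dots+\sigma_{i'}$. These $n$ vectors form a linear chain, in which neighbors have product $\pm1$. The weights $-R_i^2$, with that of $R_0$ underlined, are respectively
\begin{gather*}
(2^{[a-1]},\underline{s+2},2,a+1,3,2^{[s-1]}),\\
(2,s+1,\underline{3},4,2^{[s-1]}),\qquad (3,2^{[s-1]},\underline{4},3,s+1).
\end{gather*}
Removing $R_0$ leaves two \emph{arms}, of determinants $p_1$ and $p_2$. Neighbors within an arm have product $+1$. Together with $e_n$, the arms form the embedded resolution of a plane curve branch with multiplicity sequence $\sigma$. Let $T$ be the link of this branch. It is the $(a,2ad+1)$-cable of the $(2,d)$ torus knot in the first row, and the $(p_1,p_2)$ torus knot in the others.

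Each chain has determinant $m^2$. Deleting its first vertex leaves determinant $m^2-d(m-1)$ in the first row and $2d^2$ in the others. So we may orient $L$ as the boundary of the negative definite plumbing $W$ on the chain, with the meridian of the first vertex representing $\pm qc$.

Put $\Lambda=H_2(W)$, so that $H_1(L)=\Lambda^*/\Lambda$. The dual basis vector $R_0^*$ represents $\pm p_1qc$. Since $p_1\kappa\equiv\pm1 \pmod m$ in every row,
\begin{equation}\label{eq:degree}
R_0^*\text{ has degree }\pm1.
\end{equation}
This is our only use of $\kappa$.

\subsection{A ruled surface}

Represent the braid by a diffeomorphism which preserves an area form $\Omega$ on $S^2$ and whose only fixed points are $x$ and $y$, both nondegenerate \cite{CC}. We arrange that it permutes $m$ disks around the points of $K$, that its $m$th power is the identity near them, and that the resulting framing of $K$ is $\mu$.

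Give $(S^2\times S^1)\times[0,1]$ the symplectic form $\Omega+dr\wedge d\theta$, where $r$ is the last coordinate. We call it the \emph{neck}. The disks sweep out a product $D\times(\text{annulus})$. Attach a copy of $D\times D^2$ at each end of this product. The two new boundary components are $L$ and $-L$. If the disks $D^2$ have large area, then after rounding corners both components are concave, and carry the Thurston--Winkelnkemper contact structures of the rational open book with binding $K^*$. This is the handle attachment of Eliashberg \cite{El}.

By Hedden and Plamenevskaya \cite{HP}, the contact invariant of a rational open book is the image of the lowest level of the knot filtration of its binding. Since $K^*$ is Floer simple, both invariants are nonzero, and both contact structures are tight. By \cite{Gi,Hon} they are induced by Stein structures on $W$ and on the negative definite linear plumbing $W'$ bounded by $-L$.

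Gluing in $W$ and $W'$ gives a closed symplectic manifold $Z$. The middle of the neck divides it into $Z_+\supset W$ and $Z_-\supset W'$. There are two symplectic spheres of square zero in $Z$: a sphere $F$ of the neck, and the sphere $C$ swept out by the center of $D$. They satisfy $F\cdot C=m$, and $Z_+\ssm\NN(C)\cong W$.

We use McDuff's theorem \cite{Mc} in the following form; see \cite{LZ} for non-generic $J$. If $J$ is tame and $F$ is an embedded $J$-holomorphic sphere of square zero, then the manifold is fibered by $J$-curves in the class $F$, and each singular fiber is a blow-up of a smooth one. For generic $J$ each singular fiber consists of two exceptional spheres. In particular $Z_+$ is a blown-up sphere bundle over a disk, and $H_2(Z_+)/F$ is a diagonal lattice of rank $n$.

\begin{lemma}\label{lem:classes}
There is a basis $F,e_1,\dots,e_n$ of $H_2(Z_+)$ in which the spheres of $W$, suitably oriented, are $R_0,\dots,R_{n-1}$, and
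\[
C\cdot e_i=\sigma_i,\qquad c_1(e_i)=1.
\]
There are orthogonal exceptional classes $S_0,S_1\in H_2(Z)$ with $S_k\cdot F=1$ and $S_k\cdot C=0$, such that $S_k$ restricts to $R_k^*$ on $\Lambda$. The classes of $R_0^*$ and $R_1^*$ in $H_1(L)$ are distinct.
\end{lemma}

\begin{proof}
The manifold $Z$ is obtained from $W\cup_LW'$ by surgery on the circle $K^*$. So $C^\perp/C=H_2(W\cup_LW')$. Every orientation-preserving diffeomorphism of $L$ extends over $W$ \cite{Bo}, so the gluing is the standard one. Thus $C^\perp/C$ is the diagonal lattice on the edges of the following graph: take the chain, and join each vertex to one extra vertex by as many edges as make its valence equal to its weight.

Both $R_0$ and $R_1$ receive an extra edge. So for $k=0,1$ there is a unit vector in $C^\perp/C$ which restricts to $R_k^*$. Apply McDuff's theorem to $C$. This vector and its negative lift to exceptional classes with sum $C$. Their products with $F$ are nonnegative, add up to $m$, and are congruent to the degrees of $\pm R_k^*$. By \eqref{eq:degree} we obtain $S_0$, after reversing the orientations of all the spheres if necessary.

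Since $\Lambda^*/\Lambda$ is cyclic, $\Lambda$ has only one unimodular overlattice, and it consists of the vectors of degree zero. So $H_2(Z_+)/F$ is the lattice spanned by the $e_i$ of the table. Lift each $e_i$ so that it is orthogonal to $S_0$. The spheres are then given by the stated formulas. The conditions $C\cdot F=m$ and $C\cdot R_i=0$ determine $C\cdot e_i=\sigma_i$. For generic $J$, each class $e_i$ is up to sign the component of a singular fiber that is orthogonal to $S_0$. The sign is positive because $C\cdot e_i>0$. So $c_1(e_i)=1$.

Finally $R_0^*-R_1^*$ is the product with $e_1$. It has degree zero and is nonzero in $\Lambda^*/\Lambda$. So $R_1^*$ also has degree $1$, and we obtain $S_1$. The classes $S_0,S_1$ lie over different edges, so they are orthogonal.
\end{proof}

By the lemma, $c_1(R_i)=R_i^2+2$ along both arms. So the Stein structure on the plumbing of an arm has the same spin$^c$ structure as a convex neighborhood of a chain of symplectic spheres meeting positively. Tight contact structures on a lens space with the same spin$^c$ structure are isotopic \cite{Gi,Hon}. We may therefore replace the one by the other. This changes neither the smooth manifold nor Lemma~\ref{lem:classes}.

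Now choose a tame $J$ for which $C$, the arms and the spheres of the neck are holomorphic, which is translation invariant on the neck, and which is otherwise generic.

\begin{lemma}\label{lem:sections}
The fibration of $Z_+$ has one singular fiber. It consists of the arms and two exceptional spheres, in the classes $e_n$ and $F-e_1$. After naming $x$ and $y$ suitably, there are disjoint sections $u_x,u_y$ of $Z_+$ which miss $C$ and are bounded by $x$ and $y$. The section $u_y$ meets the singular fiber in $F-e_1$, and $u_x$ meets it in $R_1$.
\end{lemma}

\begin{proof}
By genericity and adjunction, a component of a singular fiber which is not in an arm is an exceptional sphere, of class $e_i$ or $F-e_i$. It meets the arms nonnegatively. But $e_i\cdot R_i=-1$ for $i<n$, and $(F-e_i)\cdot R_{i-1}=-1$ for $i>1$. Only $e_n$ and $F-e_1$ remain. The number of components is $n$ plus the number of singular fibers. This proves the first two statements.

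Stretch the neck. The exceptional class $S_k$ has a holomorphic representative for every length. Since $S_k\cdot F=1$, Gromov--Floer compactness gives a limit consisting of a section $u_\pm$ in the completion of each of $Z_\pm$, some cylinders between fixed points, and some spheres in fibers. Since $S_k\cdot C=0$, all these pieces miss $C$.

The two fixed points are not Nielsen equivalent in the complement of the braid, so a cylinder that misses $C$ is trivial. There are no spheres in $Z_-$, because $H_2(W')$ has no class of square $-1$. So the spheres lie in the arms. Let $B$ be their total class. Then $u_+\cup u_-$ is a section in the class $S_k-B$. Its index is $2(S_k-B)^2+2$, which is nonnegative by genericity. Since $S_k\cdot B\ge0$ and the arms are negative definite, $B=0$.

Let $u_y$ and $u_x$ be the sections $u_+$ for $k=0$ and $k=1$. Their ends represent different classes in $H_1(L)$, so they are the two different orbits. They are disjoint because $S_0\cdot S_1=0$. The last statement follows from $S_0\cdot e_1=0$ and $S_1\cdot R_1=1$.
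\end{proof}

\subsection{The curve $y$ is a torus knot}

\begin{proposition}\label{pro:algebraic}
An integral surgery on $y$ turns $K$ into the knot $T\subset S^3$, and $\mu$ into the slope $p$.
\end{proposition}

\begin{proof}
Make $J$ integrable near the singular fiber, blow down $e_n$ and the arms, and remove a neighborhood of $u_y$. What remains of $Z_+$ is $D^2\times D^2$. Its boundary is obtained from $S^2\times S^1$ by an integral surgery on $y$.

The disk $C\cap Z_+$ becomes a disk which is an $m$-fold branched cover of the base. It has one singular point, a branch with multiplicity sequence $\sigma$. The blow-downs turn its framing $\mu$ into $\sum\sigma_i^2=p$. The section $u_x$ becomes a smooth disk that meets this disk only at the singular point, with multiplicity $\sigma_1$.

Over a small circle around the singular value we therefore see the closed $\sigma_1$-braid $T$ with its axis, together with a split unlink. As the circle grows, the branch points contribute saddles. This gives a concordance from $T$ and its axis to $K\cup x$ with only births and saddles. By Lemma~\ref{lem:axis}, $K$ is a closed braid with axis $x$. It has $\sigma_1$ strands, since concordance preserves linking numbers. Now apply Lemma~\ref{lem:Gordon}.
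\end{proof}

Let $y^*\subset S^3$ be the dual of $y$, and let $f$ be its meridian. Then $y^*$ links $T$ exactly $m$ times, and $0$-surgery on it restores $S^2\times S^1$.

\begin{corollary}\label{cor:torus}
The exterior $Y(\mu)$ of $y$ in $L$ is the union of two solid tori $V_1,V_2$ along an annulus. The annulus has boundary slope $f$ and winds $p_i$ times around $V_i$.
\end{corollary}

\begin{proof}
Remove the branch from the resolved ball around the singular point. What is left is the boundary sum of the plumbings on the two arms. So $S^3_p(T)=L_1\#L_2$, where $L_i$ has order $p_i$. Under this identification, the product with $e_i$ represents $\sigma_i$ meridians of $T$, up to a global sign.

The attaching circle $k_0$ of $R_0$ is a connected sum of cores in $L_1\#L_2$. It represents $\pm\sum_{i\in I}\sigma_i=\pm m$ meridians. Its rational framing is the ratio of determinants $-m^2/p$, and surgery on it gives $L$. The knot $y^*$ represents $m$ meridians, has rational framing $0-m^2/p$, and surgery on it also gives $L$. By Lemma~\ref{lem:torus}, $y^*$ is a connected sum of cores.
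\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Choose an essential annulus $\Ah\subset Y(\mu)$ for which $t=|\Ah\cap K^*|$ is minimal. All essential annuli are isotopic, so $\Ah$ cuts $Y(\mu)$ into the solid tori $V_1,V_2$. The number $t$ is even, and is positive since $Y$ is hyperbolic. By minimality $A=\Ah\cap Y$ is incompressible and $\partial$-incompressible. For a surface $B$, write $|B|$ for the number of its intersections with $K^*$.

\subsection{The annulus meets $K^*$ twice}

We will use minimality in the following form.
\begin{itemize}
\item[$(*)$] Let $B\subset\Ah$ be an annulus containing one component of $\partial\Ah$. Let $B'\subset V_i$ be an annulus with $\partial B'=\partial B$ and $|B'|<|B|$. Then $|B|+|B'|\ge t$.
\end{itemize}
Indeed, $B'$ is not parallel to $B$, so the solid torus between them contains the exceptional fiber of $V_i$. A small push makes $B\cup B'$ an essential annulus cutting off that solid torus.

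Let $P\subset Y$ be a fiber, so a sphere with $m+1$ holes. Isotope it so that $\partial P$ meets $\partial A$ minimally and all components of $P\cap A$ are essential in $P$. The arcs of $P\cap A$ form a graph $G$ on the sphere, whose $m$ vertices are the holes at $K$. The boundary component of $P$ at $y$ meets each component of $\partial\Ah$ once. We join these two endpoints across the hole, and call the resulting edge $e_*$. For the moment $e_*$ might be a closed curve.

Number the points of $\Ah\cap K^*$ along $K^*$, modulo $t$. These labels appear once around each vertex of $G$, always in the same direction. By the parity rule, the two labels of an edge have opposite parity. An \emph{$r$-edge} is an edge with a label $r$. An \emph{$r$-face} is a disk component of the complement of the vertices and the $r$-edges. There are $m$ $r$-edges, so there are at least two $r$-faces. If $r$ is not a label of $e_*$, then some $r$-face misses $e_*$.

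A \emph{Scharlemann cycle} is a disk face of $G$, disjoint from $e_*$, all of whose corners have the same labels $(i,i+1)$. Its edges cannot lie in a disk in $\Ah$, since a solid torus contains no punctured lens space. So they separate the two components of $\partial\Ah$. Let $B\subset\Ah$ be the smallest annulus containing these edges, their endpoints and a chosen component of $\partial\Ah$. Tube $B$ along the arc $(i,i+1)$ of $K^*$, and compress it along the face. This gives an annulus $B'$ with $|B'|=|B|-2$. By $(*)$,
\begin{equation}\label{eq:half}
|B|\ge t/2+1 .
\end{equation}
The annulus $B$ winds around the solid torus between $B$ and $B'$ once for each edge of the cycle. So the length of the cycle is $p_1$ or $p_2$.

Let $D$ be an $r$-face that misses $e_*$. No corner of $D$ passes the label $r$. So inside $D$ we may regard labels as integers in an interval of length $t$ whose ends are congruent to $r$. Traverse each face of $G$ in $D$ so that labels increase along its corners. Call an edge of the face an \emph{ascent} if the label increases along it. An interior edge of $D$ is an ascent of exactly one of its two faces, and a boundary edge is never an ascent. The faces of $D$ form a tree, so some face has no ascent. Such a face is a Scharlemann cycle.

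If $e_*$ were a closed curve, the edges of this cycle would miss a spanning arc of $\Ah$, which is impossible. So $e_*$ is a genuine edge.

\begin{proposition}\label{pro:twice}
$t=2$.
\end{proposition}

\begin{proof}
The proof adapts to annuli the clusters of two-cornered faces used for reducing spheres by Hoffman \cite{Hof} and by Lee, Oh and Teragaito \cite{LOT}. Suppose $t\ge4$. Some label is not a label of $e_*$, so there is a Scharlemann cycle.

Two Scharlemann cycles with different labels share at most one point of $\Ah\cap K^*$. So we can choose annuli $B$ for them which meet in at most that point. This contradicts \eqref{eq:half}. Hence all Scharlemann cycles have the same labels, say $(1,2)$, and the same length $\ell\ge2$. Say they lie in $V_1$.

Some label $r\ne1,2$ is not a label of $e_*$. Otherwise $t=4$ and $e_*$ has labels $3,4$. Then the points $3$ and $4$ are joined to different components of $\partial\Ah$, so a Scharlemann cycle separates them and $e_*$ is the only $34$-edge. But when $t=4$ there are as many $12$-edges as $34$-edges, and $\ell\ge2$.

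Fix such an $r$, and an $r$-face $D$ missing $e_*$. Choose its interval of labels to contain $0,1,2,3$. Call a face \emph{two-cornered} if it has an ascent and all its ascents are $12$-edges. Such a face lies in $V_2$, has only corners $(0,1)$ and $(2,3)$, and has a $03$-edge.

\begin{claim}
There is a subtree of the faces of $D$ consisting of $k\ge1$ Scharlemann cycles and $k(\ell-1)+1$ two-cornered faces, in which every $12$-edge of a member joins a Scharlemann cycle to a two-cornered face.
\end{claim}

Root the tree of faces at a boundary edge of $D$, so that each face has an entering edge. Consider the faces whose entering edge is neither an ascent nor a $12$-edge. The root face is one of them. Take one, $g$, as far from the root as possible.

For $g$ and the faces below it, every ascent that leads to a child is a $12$-edge. The face $g$ is not a Scharlemann cycle, so it is two-cornered. A child reached by an ascent lies in $V_1$, so it is not two-cornered. Hence it has no ascent and is a Scharlemann cycle. Each of its own children is then two-cornered. The faces reached from $g$ across $12$-edges form the required subtree. It has $k\ell$ edges, which gives the count and proves the claim.

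The boundaries of the $k$ Scharlemann cycles are disjoint nonseparating curves on the twice-punctured torus obtained by tubing $\Ah$ along the arc $(1,2)$. They are parallel, since otherwise a component of $\partial\Ah$ would be null-homotopic in $V_1$. The points $0$ and $3$ lie in one complementary region of their $k\ell$ edges. Number these edges $1,\dots,k\ell$ around the point $1$, starting from that region. Then the $i$th cycle has the edges $i,i+k,\dots,i+(\ell-1)k$.

The edges $i$ and $i+(\ell-1)k$ cut off a closed region $U_i\subset\Ah$ containing $0$ and $3$. It contains the $i$ \emph{left} edges $1,\dots,i$ and the $k-i+1$ \emph{right} edges $i+(\ell-1)k,\dots,k\ell$. Call one of our two-cornered faces \emph{$i$-inner} if all its edges lie in $U_i$. Only $12$-edges can violate this, and $k(\ell-1)-1$ of them lie outside $U_i$. So at least two faces are $i$-inner. In the same way, for $i<k$, some face is both $i$-inner and $(i+1)$-inner.

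\begin{claim}
For some $i$, two $i$-inner faces differ in their number of left edges or of right edges.
\end{claim}

Otherwise, by the last observation, these two numbers are the same for all $i$ and all $i$-inner faces. The region $U_1$ has one left edge and two inner faces, so the first number is $0$. Likewise $U_k$ shows that the second number is $0$. But every two-cornered face has a $12$-edge. This proves the claim.

Let $U$ be this $U_i$, enlarged slightly to contain the points $1$ and $2$. It is a disk, or an annulus containing a component of $\partial\Ah$. Push it into $V_2$ and tube it along the arcs $(0,1)$ and $(2,3)$. On the resulting genus two surface the two faces have disjoint nonseparating boundaries. They are not parallel, since the points $0$ and $3$ separate left edges from right edges.

Compress along both faces and discard closed components. No core curve of $\Ah$ bounds a disk in $V_2$. So we obtain a surface $U'$ homeomorphic to $U$, with $\partial U'=\partial U$ and $|U'|\le|U|-4$. If $U$ is a disk, replacing it by $U'$ reduces $t$. If $U$ is an annulus, $(*)$ gives $|U|\ge t/2+2$. Now take the annulus $B$ of the $i$th cycle that contains the other component of $\partial\Ah$. Then $|U|+|B|=t+2$, contradicting \eqref{eq:half}.
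\end{proof}

So $A$ is a four-punctured sphere. It cuts $Y$ into $E_1$ and $E_2$, where $E_i$ is the exterior of the arc $K^*\cap V_i$ in $V_i$. We show next that each $E_i$ is a handlebody.

\subsection{The sporadic classes}

\begin{proposition}\label{pro:spor}
If $m=2d\pm1$, then $E_1$ and $E_2$ are handlebodies.
\end{proposition}

\begin{proof}
Since $A$ is essential, we can isotope it so that its only tangencies with the fibers are two saddles, at different levels \cite{Th}. At every regular level the arcs of $P\cap A$ connect all four boundary components of $A$. So they cut $A$ into disks, and there are no closed curves.

The graph $G$ is now a union of disjoint cycles. If some cycle misses $e_*$, then an innermost such cycle is a Scharlemann cycle. All cycles that miss $e_*$ give disjoint nonseparating curves on the tubed annulus, which has genus one. So they have the same length, which is at least $d$. Since $3d\ge m$, there are at most two of them. So $G$ has at most three cycles at every level. A saddle changes the number of cycles by one. We may therefore choose $P$ so that there are one or two.

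Cutting $Y$ along $P$ gives the handlebody $P\times I$, in which $A$ becomes a union of disks. So cutting $E_i$ along $P\cap E_i$ gives handlebodies. If $P\cap E_i$ consists of disks, then $E_i$ is a handlebody. The only other possibility is that $G$ has two cycles and $P\cap E_i$ is the annulus $Q$ between them.

In that case $Q$ is nonseparating, since its corners all run along $K^*$ in the same direction. So cutting $E_i$ along $Q$ gives a genus two handlebody $H$, and $\pi_1H$ is a free factor of $\pi_1P$. Let $\alpha,\alpha'$ be the cores of the two copies of $Q$. They are essential simple closed curves in the planar surface $P$. So each is primitive in $\pi_1P$, and hence in $\pi_1H$.

In $H_1(P)=\Z^m$, the class of $\alpha$ is the indicator vector of the vertices of the cycle missing $e_*$. The class of $\alpha'$ is its image under an $m$-cycle. These two vectors span a direct summand of rank two, so they form a basis of $H_1(H)$. A primitive conjugacy class in a free group of rank two is determined by its homology class. So $\alpha$ and $\alpha'$ are conjugate to a basis of $\pi_1H$. Therefore $\pi_1E_i=\langle\alpha,\alpha',h\mid h\alpha h^{-1}=\alpha'\rangle$ is free. As $E_i$ is irreducible, it is a handlebody.
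\end{proof}

\subsection{The classes of type III}

Here $G$ may have many cycles. We replace $P$ by a surface in another homology class, which we find from the Alexander polynomial of $Y$.

View $Y$ as the exterior of $T\cup y^*\subset S^3$. Then $H_1(Y)$ has basis $\lambda,f$, and $\mu=p\lambda+mf$. The class of $P$ is given by $\theta(\lambda)=0$ and $\theta(f)=1$.

\begin{lemma}\label{lem:norm}
Let $m=ad+1$, and define $\rho\in H^1(Y)$ by $\rho(\lambda)=-d$ and $\rho(f)=p_2$. Then $\rho(\mu)=p_2$, and $\rho$ has Thurston norm at most $p_2-1$.
\end{lemma}

\begin{proof}
We have $\rho(\mu)=p_2(m-ad)=p_2$. So $\rho$ vanishes on the slope $p+p_2/d$ of $T$.

First we compare the Thurston and Alexander norms. Let $\beta>p$ be a slope of $T$. The manifold $Y(\beta)$ has the two L-space fillings $X(\beta)$ and $S^3_\beta(T)$. For all but finitely many $\beta$ it is hyperbolic, and (F1) computes its Thurston norm. Baker and Taylor \cite{BT} show that, for all but finitely many $\beta$, the norm of the corresponding class on $Y$ is its norm on $Y(\beta)$ plus its winding number along the core of the filling. By the Torres formula, this sum is at most the Alexander norm of the class on $Y$. By continuity, the Thurston norm of $\rho$ is at most its Alexander norm.

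It remains to bound the range of $\rho$ on the monomials of the Alexander polynomial $\Delta_Y$. Since $Y$ fibers with fiber $P$, the values of $\theta$ on these monomials span an interval of length $m-1$, and only one monomial attains the maximum.

Let $\nu\colon H_1(Y)\to H_1(Y(\mu))=\Z$ be given by $\nu(\lambda)=m$ and $\nu(f)=-p$. Its kernel is generated by $\mu$, and $\theta(\mu)=m$. So $\nu$ is injective on the monomials. By Corollary~\ref{cor:torus} and the Torres formula, we can normalize $\Delta_Y$ so that
\[
\nu(\Delta_Y)=(1-z^m)\sum_{i\in\Gamma}z^i,
\]
where $\Gamma\ni0$ is the semigroup generated by $a$ and $p_2$. Also $\nu\equiv a\theta\pmod m$ and $m\rho=p_2\theta-d\nu$.

Monomials whose exponents agree modulo $m$ thus have the same $\theta$. In order of exponent, their signs alternate, beginning and ending with $+$. So the extreme values of $\rho$ occur at positive terms. These are the $i\in\Gamma$ with $i-m\notin\Gamma$. Since $m=p_2-da$, they are
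\[
i=la,\qquad 0\le l<p_2-d.
\]
On the $l$th of them $\theta=l-k_lm$ for some integer $k_l$, and so $\rho=l-k_lp_2$. As $l$ increases, $k_l$ changes only after $\theta$ has attained its maximum, and then it rises by one. This happens at most once. Since $l$ takes fewer than $p_2$ consecutive values, the values of $\rho$ lie in an interval of length $p_2-1$.
\end{proof}

\begin{proposition}\label{pro:III}
If $m=ad+1$, then $E_1$ and $E_2$ are handlebodies.
\end{proposition}

\begin{proof}
Take an essential surface $\Sigma$ dual to $\rho$, with coherently oriented boundary on each torus and with $-\chi(\Sigma)\le p_2-1$. Isotope it to meet $A$ minimally. Each of the four components of $\partial A$ meets it in $p_2$ points. So $\Sigma\cap A$ has $2p_2$ arcs, and
\[
\chi(\Sigma\cap E_1)+\chi(\Sigma\cap E_2)=\chi(\Sigma)+2p_2\ge p_2+1 .
\]
Since $A$ is essential, a disk component of $\Sigma\cap E_i$ has at least two of the arcs in its boundary. So each summand is at most $p_2$. Hence both are positive, and each $E_i$ contains such a disk.

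The boundary of the disk crosses $\mu$ or $f$, always in the same direction, so the disk is nonseparating. Cutting $E_i$ along it gives an irreducible manifold bounded by one torus, whose fundamental group injects into $\pi_1Y$. Since $Y$ is hyperbolic and has two boundary components, that manifold is a solid torus. So $E_i$ is a handlebody.
\end{proof}

\subsection{The Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in Section~\ref{sec:prelim}, we may assume that $K$ is hyperbolic. The slope $f$ is a longitude of $y$. So, by Corollary~\ref{cor:torus}, $\Ah$ extends across $\NN(y)$ to a Heegaard torus of $L$. By Proposition~\ref{pro:twice} this torus cuts $K^*$ into two arcs. By Propositions~\ref{pro:spor} and~\ref{pro:III} the exterior of each arc is a handlebody.

If adding a $2$-handle to a handlebody gives a handlebody, then the attaching curve is primitive \cite{Go2}. So both arcs are trivial, and $K^*$ is a $(1,1)$-knot. The dual of an integral surgery on a $(1,1)$-knot is doubly primitive, with the reverse surgery along its surface slope, see \cite{Ba}. This applies to $K$. Finally, a $(1,1)$-knot with a longitudinal $S^2\times S^1$ surgery is simple \cite{BBL}.
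\end{proof}

\end{document}
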